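\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[E$_0$-semigroups without rotations]{E$_0$-semigroups without Rotations:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markiewicz and Powers found a class of CP-flows which dilate to E$_0$-semigroups of type II and index 1 whose gauge groups are not 2-fold transitive on the units. We give a short proof of their theorem, for the whole class and under a weaker hypothesis. Subtracting two resolvents shows that at most one contractive local cocycle can effect a given nontrivial rotation of the units. A unitary one would therefore equal its own restriction to the type I part, which is impossible. Apart from Bhat's dilation theorem, the proof uses only textbook operator theory, and it includes a construction of the flows by a one-line formula.
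\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

An E$_0$-semigroup is a continuous one-parameter semigroup of unital $*$-endomorphisms of $\fB(\fH)$, where $\fH$ is a separable Hilbert space. Among its cocycle conjugacy invariants are its units, which are the semigroups of operators intertwining it, and its gauge group, which consists of its local unitary cocycles. The gauge group acts on the units by multiplication. The standard reference for these notions is \cite{A3}.

For semigroups of type I the action was computed by Arveson \cite[Section 3.8]{A3}. When the index is 1, the units are parametrized up to scalars by the complex plane, and the gauge group induces every motion $z\mapsto az+b$ with $|a|=1$. In particular the action is 2-fold transitive: two pairs of normalized units with the same covariance are related by a gauge cocycle.

Markiewicz and Powers \cite{MP} showed that this can fail in type II. They attach a class of CP-flows to a suitable unitary $S:\fK\otimes L^2(0,\infty)\to\fK$. The dilations of these flows have type II$_1$, and a gauge cocycle which fixes the translation unit must fix all units \cite[Theorem 3.3]{MP}. Hence the dilations do not factor as a type II$_0$ semigroup tensored with one of type I$_1$. The proof works within Powers' theory \cite{P03} of boundary weights, subordinate flows and hyper maximal corners.

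Tsirelson reached related conclusions for other examples. In \cite{T06} he excluded rotations for Warren's noise of splitting, using the structure of that noise and a separately proved norm inequality for canonical operators. In \cite{T08} a longer construction gives an action which is not even transitive.

The purpose of this paper is to prove the theorem of Markiewicz and Powers directly. Suppose a gauge cocycle $C$ rotates the units by $a\neq1$, and let $Q$ be the cocycle of projections onto the type I part. Then $C$ and $QC$ act alike on the units. We compress both to the Hilbert space of the flow and subtract the resolvents of the two resulting semigroups. The difference satisfies an eigenvalue equation whose only solution is zero. So $QC=C$, that is, $Q=I$, and this contradicts type II. We need no boundary weights, no order structure on CP-semigroups and no criterion for a corner to come from a unitary cocycle.

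The examples, the semigroups $U_z$ and the operator $\Delta$ below come from \cite{MP}. So does the insight that a nontrivial rotation determines its corner, which is obtained in \cite[Theorem 3.2]{MP} by computing boundary weights. Comparing resolvents is a classical way to study uniqueness for Markov semigroups. The two lemmas of Section~1 are easy parts of correspondences due to Bhat \cite{B2} and Powers \cite{P03}, and we include their proofs. Making a semigroup unital by restarting it in a fixed state goes back to Davies \cite{D}; compare \cite{P99,SHW}. We restart in a quasi-stationary state, a device familiar from Markov chains.

Section~1 fixes the terminology and treats dilations. Section~2 describes the flows and shows that they exist. The main theorem is proved in Section~3, and its consequences are collected in Section~4.

\section{Background and Notation}

Hilbert spaces are nonzero and separable, and inner products are linear in the second variable. A \textit{CP-semigroup} is a $\sigma$-weakly continuous semigroup of normal completely positive contractions of $\fB(\fH)$. A semigroup of operators $V$ \textit{intertwines} $\alpha$ if $\alpha_t(A)V(t)=V(t)A$ for all $A$ and $t\geq0$.

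\begin{definition}
Suppose $\beta$ is an E$_0$-semigroup of $\fB(\fH_1)$. A \textit{unit} is a strongly continuous semigroup of operators which intertwines $\beta$. A \textit{local cocycle} is a family of operators $C(t)\in\beta_t(\fB(\fH_1))'$ with $C(0)=I$ and $C(s+t)=C(s)\beta_s(C(t))$. The strongly continuous unitary local cocycles form the \textit{gauge group}.
\end{definition}

A product of local cocycles is a local cocycle, and a gauge cocycle times a unit is a unit. For units $V$ and $V'$ the operator $V(t)^*V'(t)$ commutes with $\fB(\fH_1)$, so it equals $e^{ct}I$ for a number $c$, their \textit{covariance}. Thus every unit is a scalar multiple of a \textit{normalized} unit, meaning one consisting of isometries. The covariance is a positive form on the finitely supported functions of sum zero on the set of units, and the dimension of the resulting Hilbert space is the \textit{index}. A semigroup with units has \textit{type I} if for each $t>0$ the ranges of the products $V_1(t_1)\cdots V_n(t_n)$ of units, with $\sum t_i=t$, span a dense subspace. Otherwise it has \textit{type II}.

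\begin{theorem}[Bhat \cite{B1}]
Suppose $\alpha$ is a unital CP-semigroup of $\fB(\fH)$. Then there are a Hilbert space $\fH_1\supset\fH$ and an E$_0$-semigroup $\beta$ of $\fB(\fH_1)$ with the following properties. Let $E$ be the projection onto $\fH$ and identify $\fB(\fH)$ with $E\fB(\fH_1)E$. Then $\beta_t(E)\geq E$ and $\alpha_t(A)=E\beta_t(A)E$ for $A\in\fB(\fH)$, and the vectors
\begin{equation}\label{eq:min}
\beta_{t_n}(A_n)\cdots\beta_{t_1}(A_1)f,\qquad 0\leq t_1<\dots<t_n,\quad A_i\in\fB(\fH),\quad f\in\fH,
\end{equation}
span a dense subspace. This \emph{minimal dilation} is unique up to conjugacy.
\end{theorem}

We keep this notation throughout. The \textit{corner} of a local cocycle $C$ is the family of maps $\gamma_t(A)=EC(t)\beta_t(A)E$ on $\fB(\fH)$.

\begin{lemma}\label{lem:corner}
Suppose $C$ is a local cocycle for $\beta$. Then its corner $\gamma$ is a semigroup, and $\gamma$ determines $C$.
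\end{lemma}

\begin{proof}
Since $\beta_t(E)$ dominates $E$ and commutes with $C(t)$, we have
\begin{equation}\label{eq:corner}
EC(t)\beta_t(Z)E=\gamma_t(EZE)\qquad\text{for } Z\in\fB(\fH_1).
\end{equation}
Taking $Z=C(s)\beta_s(A)$ gives $\gamma_{t+s}=\gamma_t\circ\gamma_s$.

We must recover $(\xi,C(t)\xi')$ from $\gamma$ when $\xi,\xi'$ have the form \eqref{eq:min}. As $\beta_s(E)$ increases with $s$, inserting this factor at its chronological place does not change such a vector. So we may assume that $\xi$ and $\xi'$ use the same times and that $t=t_m$ for some $m$. Put $s=t_1$ and write $\xi=\beta_s(Z)f$, where $Z=\beta_{t_n-s}(A_n)\cdots\beta_{t_2-s}(A_2)A_1$. Likewise write $\xi'=\beta_s(Z')f'$. By locality, the cocycle identity and \eqref{eq:corner},
$$
(\xi,C(t)\xi')=\bigl(f,\gamma_s(Z^*C(t-s)Z')f'\bigr).
$$
The operator $Z^*C(t-s)Z'$ lies in $\fB(\fH)$. If $m=1$ it does not involve $C$. If $m>1$ its matrix coefficients are of the kind we started with, with $m-1$ in place of $m$. The lemma follows by induction.
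\end{proof}

\begin{lemma}\label{lem:units}
Suppose $V$ is a unit of $\beta$. Then its compression $EV(t)E$ is a semigroup on $\fH$, which determines $V$. Moreover, every strongly continuous semigroup $U$ of isometries of $\fH$ intertwining $\alpha$ extends to a normalized unit $U^1$ of $\beta$, and $\fH$ reduces $U^1$.
\end{lemma}

\begin{proof}
We have $V(t)^*E=V(t)^*\beta_t(E)E=EV(t)^*E$. So $V(t)^*$ leaves $\fH$ invariant and the compression is a semigroup. For any unit $V'$ the family $V'(t)V(t)^*$ is a local cocycle, with corner $A\mapsto EV'(t)AV(t)^*E$. If $V'$ and $V$ have the same compression, Lemma~\ref{lem:corner} gives $V'(t)V(t)^*=V(t)V(t)^*$, whence $V'=V$.

For $Z,Z'\in\fB(\fH_1)$ and $f,f'\in\fH$, equation \eqref{eq:corner} with $C=I$ yields
$$
(\beta_t(Z)U(t)f,\beta_t(Z')U(t)f')=(U(t)f,\alpha_t(EZ^*Z'E)U(t)f')=(Zf,Z'f').
$$
Hence $U^1(t)Zf=\beta_t(Z)U(t)f$ defines an isometry of $\fH_1$. The formula shows that $U^1$ is a unit extending $U$, and we saw above that $U^1(t)^*\fH\subset\fH$.
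\end{proof}

From now on $\fH=\fK\otimes L^2(0,\infty)$, regarded as a space of $\fK$-valued functions, and $U_0(t)$ is right translation by $t$. The generator of $U_0(t)^*$ is $f\mapsto f'$, on the space $\fD$ of absolutely continuous $f\in\fH$ with $f'\in\fH$.

\begin{definition}[Powers]
A \textit{CP-flow} over $\fK$ is a CP-semigroup $\alpha$ of $\fB(\fH)$ intertwined by $U_0$. Let $\delta$ be its generator, and let $\pi:\fB(\fH)\to\fB(\fK)$ be a normal completely positive contraction. The flow is \textit{derived from} $\pi$ if $Af\in\fD$ and $(Af)(0)=\pi(A)f(0)$ for all $f\in\fD$ and all $A$ in the domain of $\delta$.
\end{definition}

This is the third of the equivalent conditions which define the term in \cite[Definition 1.17]{MP}.

Continuity of our semigroups will be automatic. Indeed, suppose $\gamma$ is a semigroup of normal contractions with $U_0(t)^*\gamma_t(A)=AU_0(t)^*$. Then
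\begin{equation}\label{eq:cont}
(f,\gamma_t(A)g)=(f-U_0(t)f,\gamma_t(A)g)+(f,AU_0(t)^*g)\longrightarrow(f,Ag)
\end{equation}
as $t\to0$. The predual semigroup is thus weakly continuous at zero, and therefore strongly continuous \cite[IX.1]{Y}.

\section{CP-Flows Derived from a Unitary}

Fix a unitary $S:\fH\to\fK$. Define $\pi:\fB(\fH)\to\fB(\fK)$ and $\Lambda:\fB(\fK)\to\fB(\fH)$ by
$$
\pi(A)=SAS^*,\qquad (\Lambda(Y)f)(x)=e^{-x}Yf(x).
$$
The positive operators $(\pi\Lambda)^n(I)$ decrease to a limit $\Delta$, and $\pi\Lambda(\Delta)=\Delta$. Our hypotheses on $S$ are the following.
\begin{enumerate}
\item[(A)] $\Delta\neq0$.
\item[(B)] If $|a|=1$, $a\neq1$ and $Y=a\,\pi\Lambda(Y)$, then $Y=0$.
\end{enumerate}
The most general setting of \cite{MP}, in Section~4 there, assumes (A) and that $\|\rho\circ(\pi\Lambda)^n\|\to0$ for each normal functional $\rho$ with $\rho(\Delta)=0$. This implies (B). For if $Y$ is as in (B), then $|\rho(Y)|=|\rho((\pi\Lambda)^n(Y))|\to0$ for every such $\rho$. So $Y$ is a multiple of $\Delta$, and then $Y=aY$.

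We check the hypotheses directly for the concrete examples of \cite{MP}. Choose positive numbers $\lambda_n$, for instance $\lambda_n=n$, such that
$$
\sum_n\lambda_n^{-2}<\infty\qquad\text{and}\qquad\sum_n\frac{(\lambda_n-\lambda_{n+1})^2}{\lambda_n^2+\lambda_{n+1}^2}<\infty .
$$
Put $k_n(x)=\lambda_ne^{-\lambda_n^2x/2}$. Let $\fK$ be the infinite tensor product of copies of $L^2(0,\infty)$ with reference vector $k_1\otimes k_2\otimes\cdots$. The second series equals $\sum(1-(k_n,k_{n+1}))$, so shifting the reference sequence gives an equivalent one. Therefore $S(F\otimes h)=h\otimes F$ defines a unitary from $\fH$ onto $\fK$.

\begin{lemma}\label{lem:example}
This unitary satisfies \textup{(A)} and \textup{(B)}.
\end{lemma}

\begin{proof}
By definition
\begin{equation}\label{eq:shift}
(h\otimes F,\pi\Lambda(Y)(g\otimes G))=(h,e^{-x}g)\,(F,YG).
\end{equation}
Let $F_n=k_n\otimes k_{n+1}\otimes\cdots\in\fK$ and $b_n=(k_n,e^{-x}k_n)=\lambda_n^2/(1+\lambda_n^2)$. Then $(F_1,\Delta F_1)=\prod b_n>0$, which is (A).

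Suppose $Y$ is as in (B) and put $y_n=(F_n,YF_n)$. By \eqref{eq:shift} we have $y_n=ab_ny_{n+1}$. On the other hand $(F_n,F_{n+1})=\prod_{i\geq n}(k_i,k_{i+1})\to1$, so $y_n-y_{n+1}\to0$. Since $ab_n\to a\neq1$, it follows that $y_n\to0$. Let $F$ and $G$ be products of unit vectors which agree with the reference vector in all but finitely many places. Iterating \eqref{eq:shift} gives $|(F,YG)|\leq|y_n|$ for all large $n$. Such vectors are total, so $Y=0$.
\end{proof}

We return to a general $S$. For $z,w\in\C$ and $f\in\fD$ put
$$
L_zf=f'+\overline z\,S^*f(0)-\tfrac12|z|^2f,\qquad c(w,z)=\overline wz-\tfrac12|w|^2-\tfrac12|z|^2 .
$$

\begin{lemma}\label{lem:Uz}
Each $L_z$, with domain $\fD$, generates a contraction semigroup. The adjoint semigroups $U_z$ satisfy
\begin{equation}\label{eq:cov}
U_w(t)^*U_z(t)=e^{c(w,z)t}I,
\end{equation}
so in particular they are isometric. Conversely, suppose $T$ is a strongly continuous semigroup on $\fH$ with $U_w(t)^*T(t)=e^{c_wt}I$ for $w=0,1$. Then $T(t)=e^{ct}U_z(t)$ for some $c,z\in\C$.
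\end{lemma}

\begin{proof}
Integration by parts gives $2\operatorname{Re}(f,L_zf)=-\|f(0)-zSf\|^2\leq0$. Let $\mu=1+\frac12|z|^2$. For $g\in\fH$ the function $f(x)=\int_0^\infty e^{-\mu y}g(x+y)\,dy$ lies in $\fD$ and satisfies $(I-L_z)f=g-\overline zS^*f(0)$. The map $g\mapsto\overline zS^*f(0)$ has norm at most $|z|/\sqrt{2\mu}<1$, so $I-L_z$ is onto. By the Lumer--Phillips theorem \cite[IX.8]{Y}, $L_z$ generates a contraction semigroup.

Integrating by parts again, we find that the generator of $U_z$ is
$$
L_z^*f=-f'-\tfrac12|z|^2f\qquad\text{on}\quad\{f\in\fD: f(0)=zSf\}.
$$
On this domain $L_w+L_z^*=c(w,z)I$, and \eqref{eq:cov} follows by differentiation.

Finally let $G$ be the generator of $T$ and let $f$ be in its domain. For $w=0,1$ the vector $U_w(t)^*f=e^{c_wt}f-U_w(t)^*(T(t)f-f)$ is differentiable at $t=0$. Thus $f\in\fD$ and $L_wf+Gf=c_wf$. These two equations say that $Gf=-f'+c_0f$ and $f(0)=zSf$, where $z=c_1-c_0+\frac12$. So $G\subset L_z^*+cI$ with $c=c_0+\frac12|z|^2$, and equality holds because both operators are generators.
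\end{proof}

\begin{lemma}\label{lem:derived}
A CP-flow $\alpha$ over $\fK$ is derived from $\pi$ if and only if every $U_z$ intertwines $\alpha$.
\end{lemma}

\begin{proof}
The semigroup $U_z$ intertwines $\alpha$ exactly when $U_z(t)^*\alpha_t(A)=AU_z(t)^*$ for all $A$ and $t$. Pair this identity with vectors in the domain of $L_z^*$ and differentiate at $t=0$. For $A$ in the domain of $\delta$ and $f\in\fD$ we obtain
\begin{equation}\label{eq:gen}
Af\in\fD\qquad\text{and}\qquad\delta(A)f=AL_zf-L_zAf .
\end{equation}
Conversely, \eqref{eq:gen} makes the derivative of $s\mapsto(U_z(s)g,\alpha_s(A)U_z(t-s)^*f)$ vanish for $g$ in the domain of $L_z^*$, and the identity follows by density.

Since $\alpha$ is a CP-flow, \eqref{eq:gen} holds for $z=0$. Subtracting, we see that it holds for a given $z\neq0$ if and only if $S^*(Af)(0)=AS^*f(0)$, that is, $(Af)(0)=\pi(A)f(0)$.
\end{proof}

The next lemma is the link between the hypotheses (A), (B) and the semigroups $U_z$.

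\begin{lemma}\label{lem:eigen}
Suppose $|a|=1$ and $X\in\fB(\fH)$. Then $X=a\,\Lambda\pi(X)$ if and only if
\begin{equation}\label{eq:eigen}
U_{az}(t)^*X=e^{-t}XU_z(t)^*\qquad\text{for all }z\in\C\text{ and }t\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
In terms of generators, \eqref{eq:eigen} says that $X\fD\subset\fD$ and $L_{az}X=X(L_z-I)$ on $\fD$ for all $z$. Equivalently, for $f\in\fD$,
$$
Xf\in\fD,\qquad (Xf)'=Xf'-Xf,\qquad (Xf)(0)=a\,\pi(X)f(0).
$$
These relations are clear if $X=a\,\Lambda\pi(X)$. Conversely, if \eqref{eq:eigen} holds, then for $f\in\fD$
$$
(Xf)(t)=(U_0(t)^*Xf)(0)=e^{-t}(XU_0(t)^*f)(0)=a\,e^{-t}\pi(X)f(t).\qedhere
$$
\end{proof}

A \textit{word of length $t$} is a product $U_{z_1}(t_1)\cdots U_{z_n}(t_n)$ with $\sum t_i=t$. Let $P(t)$ project onto the closed span of the ranges of these words. The words of length $s+t$ are the products of a word of length $s$ and a word of length $t$, so $P(t)$ decreases with $t$.

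If $u$ and $v$ are words of length $t$, then passing to a common subdivision and using \eqref{eq:cov} shows that $u^*v$ is a scalar. This is an inner product on the linear span of the words of length $t$. Choose an orthonormal basis $(e_i)$ by the Gram--Schmidt process and set $\eta_t(A)=\sum_ie_iAe_i^*$. Then $\eta_t$ is a normal $*$-endomorphism of $\fB(\fH)$, characterized by
$$
\eta_t(I)=P(t)\qquad\text{and}\qquad\eta_t(A)u=uA\quad\text{for all words $u$ of length $t$}.
$$
This characterization gives $\eta_s\circ\eta_t=\eta_{s+t}$.

\begin{lemma}\label{lem:proper}
Suppose \textup{(A)} holds. Then $P(t)\neq I$ for $t>0$.
\end{lemma}

\begin{proof}
The nonzero hermitian operator $X=\Lambda(\Delta)$ satisfies $X=\Lambda\pi(X)$. By the adjoint of \eqref{eq:eigen} with $a=1$, we have $Xu=e^{-t}uX$ for each word $u$ of length $t$. Hence $XP(t)=e^{-t}\eta_t(X)$, and $\|XP(t)\|<\|X\|$.
\end{proof}

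\begin{theorem}\label{thm:exist}
Suppose \textup{(A)} holds. Then there is a normal state $\nu$ of $\fB(\fH)$ with $\nu\circ\eta_t=e^{-t}\nu$ for $t\geq0$, and
\begin{equation}\label{eq:flow}
\alpha_t(A)=\eta_t(A)+\nu(A)(I-P(t))
\end{equation}
is a unital CP-flow derived from $\pi$.
\end{theorem}

\begin{proof}
Choose $f\neq0$ with $P(1)f=0$ and define a positive normal functional by
$$
\nu(A)=\int_0^\infty e^{-r}\,(U_0(r)f,\eta_1(A)U_0(r)f)\,dr .
$$
Since $P(1)U_0(r)=U_0(r)$ for $r\geq1$, we have $\nu(I)>0$, and we scale $f$ so that $\nu(I)=1$. In the integral for $\nu(\eta_t(A))$, the inner product equals $(f,\eta_{1+t-r}(A)f)=0$ when $r<t$. It equals $(U_0(r-t)f,\eta_1(A)U_0(r-t)f)$ when $r\geq t$. Thus $\nu\circ\eta_t=e^{-t}\nu$.

The maps \eqref{eq:flow} are normal, unital and completely positive, and they preserve $\nu$. Consequently
$$
\alpha_s(\alpha_t(A))=\eta_{s+t}(A)+\nu(A)(P(s)-P(s+t))+\nu(A)(I-P(s))=\alpha_{s+t}(A).
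$$
Every $U_z$ intertwines $\alpha$, because $(I-P(t))U_z(t)=0$. So $\alpha$ is continuous by \eqref{eq:cont} and is derived from $\pi$ by Lemma~\ref{lem:derived}.
\end{proof}

\section{Units and Local Cocycles}

In this section $\alpha$ is an arbitrary unital CP-flow derived from $\pi$, not necessarily the one just constructed, and $\beta$ is its minimal dilation. By Lemmas~\ref{lem:derived} and \ref{lem:units}, each $U_z$ extends to a normalized unit $U_z^1$ of $\beta$. Restricting to $\fH$ shows that these units also satisfy \eqref{eq:cov}.

Let $Q(t)$ project onto the closed span of the ranges of the words of length $t$ in the $U_z^1$. Such a word $u$ satisfies $\beta_t(Z)u=uZ$. Hence $Q(t)$ commutes with $\beta_t(\fB(\fH_1))$, and the range of $Q(t)\beta_t(Q(s))$ is the closed span of the spaces $uQ(s)\fH_1$, which is the range of $Q(t+s)$. Thus $Q$ is a local cocycle. Since $\fH$ reduces the $U_z^1$, the restriction of $Q(t)$ to $\fH$ is $P(t)$.

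\begin{theorem}\label{thm:type}
Suppose \textup{(A)} holds. Then the units of $\beta$ are the semigroups $e^{ct}U_z^1(t)$ with $c,z\in\C$, and $\beta$ has type \textup{II} and index $1$.
\end{theorem}

\begin{proof}
Let $V$ be a unit and $T$ its compression to $\fH$. Compressing the relation $U_w^1(t)^*V(t)=e^{c_wt}I$ gives $U_w(t)^*T(t)=e^{c_wt}I$. So $T(t)=e^{ct}U_z(t)$ by Lemma~\ref{lem:Uz}, and $V(t)=e^{ct}U_z^1(t)$ by Lemma~\ref{lem:units}. The index is 1 because $\sum_{i,j}\overline{x_i}x_jc(z_i,z_j)=|\sum_jx_jz_j|^2$ whenever $\sum_j x_j=0$. Lemma~\ref{lem:proper} gives $Q(t)\neq I$ for $t>0$, so the type is II.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose \textup{(B)} holds, $|a|=1$ and $a\neq1$. Then at most one semigroup $\gamma$ of normal contractions of $\fB(\fH)$ satisfies
\begin{equation}\label{eq:rot}
U_{az}(t)^*\gamma_t(A)=AU_z(t)^*\qquad\text{for all }A\in\fB(\fH),\ z\in\C,\ t\geq0 .
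\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ and $\gamma'$ be two such semigroups. They are continuous by \eqref{eq:cont}. Fix $A$ and put
$$
X=\int_0^\infty e^{-t}\bigl(\gamma_t(A)-\gamma_t'(A)\bigr)\,dt .
$$
By \eqref{eq:rot} and the semigroup law,
$$
U_{az}(s)^*\gamma_t(A)=
\begin{cases}
U_{az}(s-t)^*AU_z(t)^* & \text{if } t\leq s,\\
\gamma_{t-s}(A)U_z(s)^* & \text{if } t\geq s,
\end{cases}
$$
and similarly for $\gamma'$. The contributions of $t\leq s$ cancel, leaving $U_{az}(s)^*X=e^{-s}XU_z(s)^*$. Lemma~\ref{lem:eigen} gives $X=a\,\Lambda\pi(X)$. Then (B) applies to $Y=\pi(X)$ and shows that $X=0$. So $\gamma$ and $\gamma'$ have the same resolvent at $1$, hence the same generator.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose $S$ satisfies \textup{(A)} and \textup{(B)}, $\alpha$ is a unital CP-flow derived from $\pi$, and $\beta$ is its minimal dilation. Suppose $C$ belongs to the gauge group of $\beta$ and $C(t)U_0^1(t)=U_0^1(t)$ for $t\geq0$. Then $C(t)U_z^1(t)=U_z^1(t)$ for all $z\in\C$ and $t\geq0$.
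\end{theorem}

\begin{proof}
By Theorem~\ref{thm:type} we can write $C(t)U_z^1(t)=e^{\theta(z)t}U^1_{\varphi(z)}(t)$, with $\theta(0)=\varphi(0)=0$. As $C(t)$ is unitary,
$$
\overline{\theta(w)}+\theta(z)+c(\varphi(w),\varphi(z))=c(w,z).
$$
Taking $w=z$ and then $w=0$ shows that $\theta(z)=0$ and $|\varphi(z)|=|z|$. Taking $w=1$ now gives $\varphi(z)=az$, where $a=\varphi(1)$ has modulus one.

Suppose $a\neq1$. Since $C(t)$ is unitary and $Q(t)U_{az}^1(t)=U^1_{az}(t)$, we have
$$
U_{az}^1(t)^*Q(t)C(t)=U_{az}^1(t)^*C(t)=U_z^1(t)^* .
$$
Multiply on the right by $\beta_t(A)$ and compress to $\fH$. We find that the corners of the contractive local cocycles $QC$ and $C$ both satisfy \eqref{eq:rot}. They coincide by Lemma~\ref{lem:unique}, so $QC=C$ by Lemma~\ref{lem:corner}. Hence $Q(t)=I$, contrary to Lemma~\ref{lem:proper}. Therefore $a=1$.
\end{proof}

\section{Conclusion}

The flows in \cite{MP} are labelled by a boundary weight $\xi$. For every admissible unital $\xi$ the flow is a unital CP-flow derived from $\pi$, and this is the only property of it that we have used. So Theorems~\ref{thm:type} and \ref{thm:main} contain \cite[Theorem 3.3]{MP}, and they cover the general unitaries of \cite[Section 4]{MP} as well. Lemma~\ref{lem:example} and Theorem~\ref{thm:exist} supply examples.

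In each case $\beta$ has type II$_1$, and its gauge group is not 2-fold transitive. Indeed the pairs $(U_0^1,U_1^1)$ and $(U_0^1,U_{-1}^1)$ have the same covariance, but no gauge cocycle carries one to the other.

Nor is $\beta$ cocycle conjugate to a tensor product $\sigma\otimes\tau$ with $\tau$ of type I$_1$. Every unit of a tensor product is a tensor product of units \cite{A1}, so $U_0^1$ would correspond to a unit $u\otimes v$. By \cite[Section 3.8]{A3}, some gauge cocycle $C$ of $\tau$ fixes $v$ and moves another unit $v'$. Then $I\otimes C$ fixes $u\otimes v$ and moves $u\otimes v'$, against Theorem~\ref{thm:main}.

We close with two remarks on the scope of the theorem, neither of which is needed above. First, like \cite[Theorem 3.3]{MP}, it concerns cocycles which fix $U_0^1$. Results on the other cocycles are announced at the end of \cite{MP}, with the proofs deferred, and we make no claim about them.

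Second, the summary in \cite[Section 4]{MP} words the conclusion as $C(t)=I$. This should be understood as a statement about the action on units, since it is not literally true for the flow \eqref{eq:flow}. To see this we count restarts, in the manner of \cite{L}. For a partition $0=t_0<\dots<t_n=t$ consider
$$
\sum_{i=1}^n\beta_{t_{i-1}}\bigl(I-Q(t_i-t_{i-1})\bigr).
$$
These sums of commuting projections commute with one another and increase under refinement. Their supremum $N(t)$ has values in $\{0,1,\dots,\infty\}$ and satisfies $N(s+t)=N(s)+\beta_s(N(t))$. By \eqref{eq:flow}, the compression of the sum to $\fH$ is
$$
\sum_{i=1}^n\Bigl[P(t_{i-1})-P(t_i)+(1-e^{t_{i-1}-t_i})(I-P(t_{i-1}))\Bigr]\leq(1+t)I .
$$
So the projections $1_{\{N(t)<\infty\}}$ dominate $E$. They form a local cocycle with corner $\alpha$, and hence equal $I$ by Lemma~\ref{lem:corner}. Thus $C(t)=e^{iN(t)}$ is a unitary local cocycle. It fixes every unit because $N(t)Q(t)=0$, and it is strongly continuous because $C(s)=U_0^1(t-s)^*C(t)U_0^1(t-s)$ for $s\leq t$. Yet $C(t)\neq I$ for $t>0$, since $N(t)$ is integer valued and dominates $I-Q(t)\neq0$.

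\end{document}
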